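\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Dirac-harmonic maps from degenerating spin surfaces:\\
a short proof of the generalized energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of M.~Zhu's generalized energy identity for
Dirac-harmonic maps from spin surfaces degenerating along Neveu-Schwarz nodes.
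On a neck, one integration by parts estimates the map and the spinor together.
The energy identity on a fixed surface is not assumed; it comes out of the same
estimate.
\end{abstract}

\section{Introduction}

A Dirac-harmonic map, as defined by Chen, Jost, Li and Wang \cite{CJLW2}, is a
pair $u=(\phi,\psi)$, where $\phi$ maps a spin surface to a compact Riemannian
manifold $N$ and $\psi$ is a spinor field along $\phi$. The two satisfy a
harmonic map type equation coupled to a Dirac equation. The energies
\[
E(\phi)=\int|d\phi|^2,\qquad E(\psi)=\int|\psi|^4
\]
are conformally invariant, so a sequence of solutions with bounded energy may
form bubbles. On a fixed surface the bubbles account for all the energy lost in
the limit \cite{CJLW1,Za}. On degenerating surfaces, energy may also be lost
along the collars. Zhu \cite{Z1} computed this loss for nodes of Neveu-Schwarz
type. The purpose of this paper is to simplify the proof of that result.

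The setting is the following. Let $(M_n,h_n,\mathfrak S_n)$ be closed hyperbolic
spin surfaces of a fixed genus $g>1$, and let
\[
u_n=(\phi_n,\psi_n):(M_n,h_n,\mathfrak S_n)\to N,\qquad
E(\phi_n)+E(\psi_n)\le\Lambda,
\]
be smooth Dirac-harmonic maps. Suppose that $M_n$ converges to a complete
hyperbolic surface $(M,h)$ by collapsing $p$ disjoint simple closed geodesics
$\gamma_n^j$ of lengths $l_n^j\to0$, where $0\le p\le 3g-3$. Thus there are
diffeomorphisms $\tau_n:M\to M_n\setminus\bigcup_j\gamma_n^j$ with
$\tau_n^*h_n\to h$ in $C^\infty_{loc}$, and each $j$ gives a pair of punctures
of $M$. Along a subsequence, $\tau_n^*\mathfrak S_n$ is a fixed spin structure
$\mathfrak S$. We use $\tau_n$ to regard $u_n$ as defined on $M$. Our standing
hypothesis is that
\begin{equation}\label{NS}
\text{every puncture of $(M,\mathfrak S)$ is of Neveu-Schwarz type.}
\end{equation}
This means that $\mathfrak S$ extends to a spin structure
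$\overline{\mathfrak S}$ on the normalization $\overline M$, the compact Riemann
surface obtained by filling in the punctures. Finally, let
$T_n(dt+i\,d\theta)^2$ be the generalized Hopf differential of $u_n$ on the
standard cylindrical collar $P_n^j$ of $\gamma_n^j$ (see Sect.~2). The number
\[
\alpha_n^j=\int_{\{t\}\times S^1}T_n\,d\theta\in\C
\]
does not depend on $t$.

\begin{theorem}[Zhu \cite{Z1}]\label{main}
Under these assumptions there are a subsequence, points $x_1,\dots,x_I\in M$,
a Dirac-harmonic map $(\phi,\psi):(\overline M,\overline{\mathfrak S})\to N$,
and finitely many Dirac-harmonic spheres
\begin{itemize}
\item[] $(\sigma^{i,l},\xi^{i,l}):S^2\to N$, which are bubbles at $x_i$,
\item[] $(\omega^{j,k},\zeta^{j,k}):S^2\to N$, which are bubbles at the $j$-th
pair of punctures,
\end{itemize}
such that $(\phi_n,\psi_n)\to(\phi,\psi)$ in $C^\infty_{loc}\times C^\infty_{loc}$
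on $M\setminus\{x_1,\dots,x_I\}$, and
\begin{align}
\lim_{n\to\infty}E(\phi_n)&=E(\phi)+\sum_{i,l}E(\sigma^{i,l})
 +\sum_{j,k}E(\omega^{j,k})
 +\sum_{j=1}^p\lim_{n\to\infty}|\re\alpha_n^j|\,\frac{2\pi^2}{l_n^j},
 \label{id1}\\
\lim_{n\to\infty}E(\psi_n)&=E(\psi)+\sum_{i,l}E(\xi^{i,l})
 +\sum_{j,k}E(\zeta^{j,k}).\label{id2}
\end{align}
Moreover, each complex sequence $2\pi^2\alpha_n^j/l_n^j$ converges to a real
number $\beta^j\in[0,\Lambda]$.
\end{theorem}

The case $p=0$ is the energy identity for non-degenerating surfaces. The other
conclusions of \cite{Z1} about $\alpha_n^j$ follow at once.

\begin{corollary}\label{cor}
Along the subsequence of Theorem~\ref{main}, the limit map and the bubbles carry
all the energy if and only if $|\re\alpha_n^j|/l_n^j\to0$ for every $j$. Along
the whole sequence, $\im\alpha_n^j/l_n^j\to0$ for every $j$.
\end{corollary}

The proof in \cite{Z1} cuts a neck into pieces of small total energy. It applies
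Zhao's elliptic $L^{4/3}$ estimate \cite{Za} to the spinor on each piece, and
treats the map separately with the comparison functions of Sacks and Uhlenbeck
\cite{SU}. It also takes as input the bubble-neck decomposition of \cite{Z2} and
the energy identity on a fixed surface. Later work describes the necks more
finely \cite{Liu,JLZ}. The three-circle method of Qing and Tian \cite{QT} gives
exponential decay on necks; it was recently developed for nonlinear Dirac
systems in \cite{CCZ} and for almost harmonic functions in \cite{LQ}.

We need none of these tools, because of two observations.
\begin{enumerate}
\item The map and the spinor combine into one vector function $F$ for which
$|\bar\partial F|^2$ is bounded by the energy density times a factor that is
small on a neck. Hence $\bar\partial F$ is small in $L^2$ on the whole neck,
whatever its length, and so is $\nabla F$. No subdivision, absorption or decay
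estimate is required.
\item In logarithmic coordinates centred at a maximum point of the energy
density, a disk around a blow-up point is a cylinder with $\alpha=0$. Every
concentration point on this cylinder has less mass, by a fixed amount. So one
statement about cylinders handles both the collars and the blow-up points.
\end{enumerate}
Besides the description of hyperbolic collars, we quote only the basic local
theory of \cite{CJLW2}: conformal invariance, the Hopf differential,
$\epsilon$-regularity and the removal of point singularities.

The individual devices are classical. The equality of the $L^2$ norms of
$2\bar\partial F$ and $\nabla F$ is the flat Weitzenb\"ock formula. The spectral
gap on a circle with nontrivial spin structure is what B\"ar \cite{B} uses on
cusps. Rescaling at a maximum point goes back to \cite{SU}, and induction on the
energy is familiar from \cite{DT,P}. The selection of translations on a collar
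and the use of $\alpha$ to measure neck energy follow \cite{Z2,Z1}.

Sect.~2 collects the quoted results. Sect.~3 contains the neck estimate and its
consequences for cylinders and blow-up points. Theorem~\ref{main} is proved in
Sect.~4.

\section{Notations and preliminaries}

Embed $N$ isometrically in $\R^d$. Then $\psi$ is a $d$-tuple of ordinary
spinors, tangent to $N$ along $\phi$, and the twisted derivative
$\widetilde\nabla\psi$ is the tangential part of $\nabla\psi$. The equations of
a Dirac-harmonic map are
\[
-\Delta\phi=A(d\phi,d\phi)+\re P\bigl(A(d\phi(e_a),e_a\cdot\psi);\psi\bigr),
\qquad
\slashed\partial\psi=A(d\phi(e_a),e_a\cdot\psi),
\]
where $A$ and $P$ are the second fundamental form and the shape operator of $N$
\cite[Sect.~3]{CJLW2}. Put $\rho=(|d\phi|^2+|\psi|^4)^{1/2}$, so that $\rho^2$
is the energy density. Since $|d\phi|\le\rho$ and $|\psi|^2\le\rho$, the
equations give
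\begin{equation}\label{eqs}
|\Delta\phi|\le C\rho^2,\qquad |\slashed\partial\psi|\le C\rho^{3/2},
\end{equation}
with $C$ depending only on $N$. We record both energies in one vector,
\[
\bE(u,\Omega)=\bigl(E(\phi,\Omega),E(\psi,\Omega)\bigr)\in\R^2,
\]
and give $\R^2$ the norm $|(a,b)|=|a|+|b|$. Thus
$E(u,\Omega):=|\bE(u,\Omega)|=\int_\Omega\rho^2$.

Let $S^1=\R/2\pi\mathbb Z$. All cylinders $I\times S^1$ carry the metric
$dt^2+d\theta^2$ and the \emph{nontrivial} spin structure. In the parallel frame
$(\partial_t,\partial_\theta)$, the spinor is then a pair $(\psi^+,\psi^-)$ of
$\C^d$-valued functions with
\begin{equation}\label{spin}
\psi^\pm(t,\theta+2\pi)=-\psi^\pm(t,\theta),\qquad
\slashed\partial\psi=(\psi^-_t+i\psi^-_\theta,\;-\psi^+_t+i\psi^+_\theta).
\end{equation}
This is the spin structure induced from $S^2=\C\cup\{\infty\}$ by
$z=e^{-(t+i\theta)}$. Hypothesis \eqref{NS} says precisely that it is also the
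spin structure of every collar $P_n^j$.

We use the following results of \cite{CJLW2}. Here $D_r(x)\subset\C$ is the flat
disk of radius $r$ about $x$, and $D_r=D_r(0)$.

\medskip\noindent
{\bf (A) Conformal invariance} \cite[Lemma 3.1]{CJLW2}. If $f$ is a conformal
map with stretching factor $\lambda$, then
$f^*u=(\phi\circ f,\lambda^{1/2}\psi\circ f)$ is Dirac-harmonic whenever $u$ is.
Its function $\rho$ is $\lambda\cdot(\rho\circ f)$, and both energies are
preserved.

\medskip\noindent
{\bf (B) Hopf differential} \cite[Proposition 3.2]{CJLW2}. For a Dirac-harmonic
map on a cylinder,
\[
T=|\phi_t|^2-|\phi_\theta|^2-2i\,\phi_t\cdot\phi_\theta
+\re\langle\psi,\partial_t\cdot\widetilde\nabla_t\psi\rangle
-i\re\langle\psi,\partial_t\cdot\widetilde\nabla_\theta\psi\rangle
\]
is a holomorphic function of $t+i\theta$. By Cauchy's theorem,
$\alpha(u)=\int_{\{t\}\times S^1}T\,d\theta$ is independent of $t$.

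\medskip\noindent
{\bf (C) $\epsilon$-regularity} \cite[Theorem 4.3]{CJLW2}. There is
$\epsilon_0=\epsilon_0(N)>0$ such that every smooth Dirac-harmonic map with
$E(u,D_1)<\epsilon_0$ satisfies, for all $k$,
\[
\|d\phi\|_{C^k(D_{1/2})}+\|\psi\|_{C^k(D_{1/2})}
\le C_k\bigl(\|d\phi\|_{L^2(D_1)}+\|\psi\|_{L^4(D_1)}\bigr).
\]

\medskip\noindent
{\bf (D) Removable singularities} \cite[Sect.~4]{CJLW2}. A smooth Dirac-harmonic
map of finite energy on $D_1\setminus\{0\}$, with the spin structure induced from
$D_1$, extends smoothly to $D_1$.

\medskip
Decreasing $\epsilon_0$ and rescaling (C), we may assume that
\begin{equation}\label{eps}
E(u,D_r(x))<\epsilon_0\quad\Longrightarrow\quad r\rho(x)<1 .
\end{equation}
By (A) and (D), a solution of finite energy on $\R\times S^1$ extends to $S^2$.
If its energy is less than $\epsilon_0$, then $\rho\equiv0$: apply \eqref{eps}
on $\C$ and let $r\to\infty$.

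A \emph{bubble} of a sequence $u_n$ is a Dirac-harmonic map $v:S^2\to N$ of
positive energy which, outside a finite set $Y$, is the $C^\infty_{loc}$ limit of
$f_n^*u_n$. Here the $f_n$ are conformal embeddings of open sets exhausting
$S^2\setminus Y$. It is a bubble \emph{at $x$} if $f_n\to x$ locally uniformly.
It is a bubble \emph{at the $j$-th pair of punctures} if $f_n$ sends each compact
set into $P_n^j$, at a flat distance from $\partial P_n^j$ tending to infinity.
A bubble of a sequence of conformal pull-backs of $u_n$ is also a bubble of $u_n$.

The next lemma is the usual covering argument of \cite{SU}.

\begin{lemma}\label{local}
Let $X$ be a spin surface with metrics $h_n\to h$ in $C^\infty_{loc}$, all flat
or all hyperbolic. Let $u_n$ be Dirac-harmonic for $h_n$ on open sets exhausting
$X$, with energy at most $\Lambda$. Then there are a subsequence, a finite set
$Z\subset X$ and a Dirac-harmonic map $u$ on $(X,h)$ such that $u_n\to u$ in
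$C^\infty_{loc}(X\setminus Z)$ and, weakly as measures,
\[
\bE(u_n,\cdot)\rightharpoonup\mu=\bE(u,\cdot)+\sum_{z\in Z}m_z\delta_z,
\qquad m_z\in[0,\infty)^2,\quad |m_z|\ge\epsilon_0 .
\]
\end{lemma}

\begin{proof}
Choose a weak limit $\mu$; it satisfies $|\mu(X)|\le\Lambda$. Let
$m_z=\mu(\{z\})$, and let $Z$ be the finite set where $|m_z|\ge\epsilon_0$.
Around any point there are arbitrarily small $h_n$-conformal charts converging
smoothly to an $h$-conformal chart: compose the exponential maps with a fixed
radial reparametrization. A point outside $Z$ has a compact neighbourhood of
$\mu$-mass less than $\epsilon_0$, so (C) applies there in these charts for
large $n$. By Arzel\`a--Ascoli, a subsequence converges smoothly on
$X\setminus Z$ to a solution $u$, and $\mu=\bE(u,\cdot)$ there. By (D), $u$
extends across $Z$.
\end{proof}

In this situation we say that $u_n$ \emph{converges to $(u,\mu)$}, and we call
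the points of $Z$ \emph{atoms}. For quantities depending also on a large
parameter $R$, we write
\[
a_{n,R}\Rightarrow a\qquad\text{if}\qquad
\lim_{R\to\infty}\limsup_{n\to\infty}|a_{n,R}-a|=0 .
\]

\section{Dirac-harmonic maps from long cylinders}

The following lemma is the only estimate we have to prove.

\begin{lemma}\label{neck}
Let $u$ be Dirac-harmonic on $Q=[a-1,b+1]\times S^1$, with $E(u,Q)\le\Lambda$ and
$\rho\le\delta\le1$ on $Q$. Then on $P=[a,b]\times S^1$,
\[
\bigl|E(\phi,P)-(b-a)\,\alpha(u)\bigr|+E(\psi,P)\le C\sqrt\delta,
\]
where $C$ depends only on $N$ and $\Lambda$.
\end{lemma}

\begin{proof}
Consider the $\C^{3d}$-valued function
\[
F=\bigl(\phi_t-i\phi_\theta,\ \overline{\psi^+},\ \psi^-\bigr).
\]
By \eqref{spin} and \eqref{eqs},
\begin{equation}\label{F}
|F|^2=|d\phi|^2+|\psi|^2\le2\delta,\qquad
|F_t+iF_\theta|^2=|\Delta\phi|^2+|\slashed\partial\psi|^2\le C\delta\rho^2 .
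\end{equation}
Take a cutoff $0\le\chi(t)\le1$ supported in $(a-1,b+1)$, with $\chi=1$ on
$[a,b]$ and $|\chi'|\le2$, and put $G=\chi F$. Then
\[
|\nabla G|^2-|G_t+iG_\theta|^2=2\im(\overline{G_t}\cdot G_\theta)
=\partial_t\im(\overline G\cdot G_\theta)-\partial_\theta\im(\overline G\cdot G_t).
\]
Each component of $G$ is periodic or antiperiodic in $\theta$. So the products on
the right are periodic, and the right side has integral zero. Since $\chi'$ is
supported in two bands of unit length, \eqref{F} gives
\begin{equation}\label{grad}
\int_P|\nabla F|^2\le\int_Q|G_t+iG_\theta|^2
\le2\int_Q|F_t+iF_\theta|^2+2\int_Q|\chi'|^2|F|^2\le C\delta .
\end{equation}

On each circle, $\phi_\theta$ has only nonzero integer frequencies, and $\psi$
has only frequencies in $\frac12+\mathbb Z$. Hence
\begin{equation}\label{wirt}
\int_P\bigl(|\phi_\theta|^2+|\psi|^2\bigr)
\le\int_P\bigl(|\phi_{\theta\theta}|^2+4|\psi_\theta|^2\bigr)
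\le4\int_P|F_\theta|^2\le C\delta .
\end{equation}
In particular $E(\psi,P)\le\delta\int_P|\psi|^2\le C\delta^2$. Finally, the
formula for $T$ shows that
\[
\bigl|\,T-|d\phi|^2\bigr|\le2|d\phi|\,|\phi_\theta|+|\psi|\,|\nabla\psi| .
\]
By Cauchy--Schwarz, \eqref{grad} and \eqref{wirt}, the integral of the right side
over $P$ is at most $C\sqrt\delta$. As $\int_PT=(b-a)\alpha(u)$, the lemma follows.
\end{proof}

We now drop the smallness assumption.

\begin{proposition}\label{cyl}
Let $u_n$ be Dirac-harmonic on $[0,L_n]\times S^1$, with $L_n\to\infty$ and
energy at most $\Lambda$, and put $\alpha_n=\alpha(u_n)$. Along a subsequence,
there are $q\ge0$ sequences $t_n^1,\dots,t_n^q\in(0,L_n)$, whose distances from
one another and from $0$ and $L_n$ tend to infinity, such that:
\begin{itemize}
\item[\rm(i)] the translates $u_n(t_n^k+\cdot\,,\cdot)$ converge on
$\R\times S^1$ to some $(v^k,\mu^k)$, and $v^k$ extends to $S^2$;
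\item[\rm(ii)] $\alpha_nL_n$ converges to a real number $\beta\in[0,\Lambda]$;
\item[\rm(iii)] $\displaystyle
\bE\bigl(u_n,[R,L_n-R]\times S^1\bigr)\Rightarrow
\sum_{k=1}^q\mu^k(\R\times S^1)+(\beta,0)$.
\end{itemize}
\end{proposition}

\begin{proof}
We choose the $t_n^k$ one at a time, beginning with $q=0$. Given
$S_n=\{0,t_n^1,\dots,t_n^q,L_n\}$, define
\[
\delta_R=\limsup_{n\to\infty}\ \sup\{\rho_n(t,\theta):\dist(t,S_n)\ge R-1\}
\in[0,\infty].
\]
Suppose that $\delta_R\not\to0$ as $R\to\infty$. Then, along a subsequence, there
are points $(t_n,\theta_n)$ with $\dist(t_n,S_n)\to\infty$ and
$\rho_n(t_n,\theta_n)\ge c>0$. By Lemma~\ref{local}, we may assume that the
translates by $t_n$ converge to some $(v,\mu)$. Either $\mu$ has an atom, or the
convergence is smooth everywhere and $v$ has positive energy. In both cases
$|\mu(\R\times S^1)|\ge\epsilon_0$, by the remark after \eqref{eps}. Set
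$t_n^{q+1}=t_n$ and repeat. Windows of any fixed length about the $t_n^k$ are
disjoint for large $n$, so $\sum_k|\mu^k(\R\times S^1)|\le\Lambda$. The process
therefore stops after at most $\Lambda/\epsilon_0$ steps. At that stage (i) holds
and $\delta_R\to0$.

Fix a large $R$. For large $n$, the interval $[R,L_n-R]$ consists of the $q$
windows $[t_n^k-R,t_n^k+R]$ and of $q+1$ gaps, of total length $L_n-2(q+1)R$. Let
$\Omega_{n,R}$ be the union of the cylinders over the gaps. Lemma~\ref{neck}
applies to each of them with $\delta=\delta_R+1/R$, and yields
\[
\bigl|E(\phi_n,\Omega_{n,R})-\alpha_n\bigl(L_n-2(q+1)R\bigr)\bigr|
+E(\psi_n,\Omega_{n,R})\le C(q+1)\sqrt{\delta_R+1/R}.
\]
A single value of $R$ shows that $\alpha_nL_n$ is bounded. So $\alpha_n\to0$, and
along a subsequence $\alpha_nL_n\to\beta\in\C$. The inequality now gives
\[
\bE(u_n,\Omega_{n,R})\Rightarrow(\beta,0),
\]
which forces $\beta\in[0,\Lambda]$. Once $R$ is so large that all atoms of
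$\mu^k$ lie in $(-R,R)\times S^1$, the energy vector of the $k$-th window tends
to $\mu^k([-R,R]\times S^1)$. Adding the windows to the gaps proves (iii).
\end{proof}

It remains to account for the atoms, and Proposition~\ref{cyl} does this too.

\begin{proposition}\label{point}
In the situation of Lemma~\ref{local}, let $z$ be an atom. Along a subsequence,
$m_z$ is the sum of the energy vectors of finitely many bubbles at $z$.
\end{proposition}

\begin{proof}
We show by induction on $s\ge1$ that this holds, for all sequences, whenever
$|m_z|<s\epsilon_0$. For $s=1$ there are no such atoms. For the inductive step,
write $m=m_z$ and pass to the conformal charts used in Lemma~\ref{local}. We may
then assume that $X=D_3$ is flat and that $0$ is the only atom.

Let $x_n$ be a maximum point of $\rho_n$ on $\overline{D_2}$, and put
$r_n=1/\rho_n(x_n)$. Since $0$ is an atom, $r_n\to0$. Since the convergence is
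smooth away from $0$, also $x_n\to0$. By \eqref{eps},
\begin{equation}\label{core}
E(u_n,D_{r_n}(x_n))\ge\epsilon_0 .
\end{equation}
Let $\hat u_n$ be the pull-back of $u_n$ to $[0,\infty)\times S^1$ under
$(t,\theta)\mapsto x_n+e^{-(t+i\theta)}$. By (A) and the choice of $x_n$,
\begin{equation}\label{max}
\hat\rho_n(t,\theta)\le e^{-t}/r_n .
\end{equation}
For fixed $n$, the smoothness of $u_n$ at $x_n$ implies that $d\hat\phi_n$,
$\hat\psi_n$ and $\nabla\hat\psi_n$ tend to zero as $t\to\infty$. Hence
$\alpha(\hat u_n)=0$.

Put $L_n=-2\log r_n$. The cylinder $[R,L_n-R]\times S^1$ corresponds to the disk
$D_{e^{-R}}(x_n)$ with $D_{e^Rr_n^2}(x_n)$ removed. The removed disk has energy
at most $\pi e^{2R}r_n^2\to0$, because $\rho_n\le1/r_n$. Therefore
$\bE(\hat u_n,[R,L_n-R]\times S^1)\Rightarrow m$. Proposition~\ref{cyl}, in which
now $\beta=0$, gives
\begin{equation}\label{split}
m=\sum_{k=1}^q\Bigl(\bE(v^k,S^2)+\sum_{y\text{ atom of }\mu^k}\mu^k(\{y\})\Bigr).
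\end{equation}
As $t_n^k\to\infty$, each $v^k$ of positive energy is a bubble at $0$.

Let $y$ be an atom of $\mu^k$. Then $e^{-t_n^k}/r_n\to\infty$; otherwise
\eqref{max} would bound the densities of the translates on compact sets along a
subsequence, and there would be no atom. So, for fixed $R$ and large $n$, the
annulus corresponding to $|t-t_n^k|\le R$ is disjoint from $D_{r_n}(x_n)$. Both
sets shrink to $0$, so together they carry energy at most $|m|+o(1)$. Taking $R$
so that the window contains $y$ in its interior, and using \eqref{core}, we get
\[
|\mu^k(\{y\})|\le|m|-\epsilon_0 .
\]
The induction hypothesis thus applies to each of the finitely many atoms in
\eqref{split}. The bubbles it provides are bubbles of $u_n$ at $0$, and this
completes the induction.
\end{proof}

\section{Dirac-harmonic maps from degenerating surfaces}

We first recall the standard description of the degeneration
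\cite[Chapter IV]{H}; see also \cite{Z2}. The collars $P_n^j$ are pairwise
disjoint, and $P_n^j$ is conformal to the cylinder $[0,L_n^j]\times S^1$, where
\begin{equation}\label{length}
L_n^j=\frac{2\pi}{l_n^j}\Bigl(\pi-2\arctan\sinh\frac{l_n^j}2\Bigr)
=\frac{2\pi^2}{l_n^j}+O(1).
\end{equation}
Let $P_n^j(R)\subset P_n^j$ correspond to $[R,L_n^j-R]\times S^1$, and put
$M_n(R)=M_n\setminus\bigcup_jP_n^j(R)$. On $\partial P_n^j(R)$, the hyperbolic
sine of the injectivity radius tends to $\pi/(\pi+R)$. So for large $R$ the sets
$M_n(R)$ are thick parts of $M_n$, and the convergence of thick parts to those of
$M$ gives the following two facts.
\begin{itemize}
\item[(a)] For fixed $R$ and large $n$, the sets $\tau_n^{-1}(M_n(R))$ lie in one
compact subset of $M$.
\item[(b)] For each compact $K\subset M$ there is $R$ such that
$\tau_n(K)\subset M_n(R)$ for large $n$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
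By Lemma~\ref{local}, a subsequence of $u_n$ converges on $M$ to some $(u,\mu)$.
Let $x_1,\dots,x_I$ be the atoms. The limit $u=(\phi,\psi)$ has finite energy, so
by \eqref{NS}, (A) and (D) it extends to $(\overline M,\overline{\mathfrak S})$.
By (a), (b) and the weak convergence of the energy measures,
\[
\bE(u_n,M_n(R))\Rightarrow\mu(M)=\bE(u,\overline M)+\sum_{i=1}^I\mu(\{x_i\}).
\]

By \eqref{NS}, Proposition~\ref{cyl} applies on each collar. It gives limits
$(v^{j,k},\mu^{j,k})$ and numbers $\beta^j=\lim\alpha_n^jL_n^j\in[0,\Lambda]$ with
\[
\bE(u_n,P_n^j(R))\Rightarrow
\sum_k\Bigl(\bE(v^{j,k},S^2)+\sum_{y\text{ atom of }\mu^{j,k}}\mu^{j,k}(\{y\})\Bigr)
+(\beta^j,0).
\]
Since $\alpha_n^j\to0$, \eqref{length} shows that
$2\pi^2\alpha_n^j/l_n^j\to\beta^j$. As $\beta^j$ is real and nonnegative, it is
also the limit of $2\pi^2|\re\alpha_n^j|/l_n^j$.

Now add the two displays, summing the second over $j$. The left side becomes
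$\bE(u_n,M_n)$, which does not depend on $R$, so $\Rightarrow$ becomes ordinary
convergence. On the right side, Proposition~\ref{point} turns each of the
finitely many atoms into a finite sum of bubble energies. Call the bubbles at
$x_i$ $(\sigma^{i,l},\xi^{i,l})$. The maps $v^{j,k}$ of positive energy and the
bubbles at the atoms of the $\mu^{j,k}$ are bubbles at the $j$-th pair of
punctures; relabel them $(\omega^{j,k},\zeta^{j,k})$. The two components of the
resulting identity are \eqref{id1} and \eqref{id2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion is read off from \eqref{id1} and \eqref{id2}. For the second,
Theorem~\ref{main} shows that every subsequence has a further subsequence along
which $\im\alpha_n^j/l_n^j\to0$.
\end{proof}

\begin{remark}
No bubble is counted twice. Different windows are eventually disjoint, and the
bubbles found at an atom shrink to that atom, which lies outside the set where
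the parent map is a smooth limit. Hence the embeddings $f_n$ of two different
bubbles eventually send any given compact sets to disjoint sets.
\end{remark}

\begin{remark}
Hypothesis \eqref{NS} is used in \eqref{wirt}, where it excludes the zero
frequency of $\psi$, and in extending limits across punctures and across the ends
of $\R\times S^1$. We make no claim about Ramond nodes.
\end{remark}

\end{document}
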